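\documentclass[11pt,reqno]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}

\title[Separability vs.\ separation of variables]{Separability vs.\ separation of variables in Sobolev spaces: norm density of tensor products}
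\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0em
\parskip 0.4em

\begin{abstract}
We study when a Sobolev function of two variables can be approximated in norm by finite sums of products of functions of one variable. Eriksson-Bique, Rajala, and Soultanis asked whether this is possible over two metric measure spaces whenever both Sobolev spaces are separable. We prove that it is, for every exponent $1\le p<\infty$, and that separability is necessary unless one of the measures is purely atomic. More precisely, we determine the distance of an arbitrary function from the algebraic tensor product up to a factor of $2$. The results also cover weighted Sobolev spaces on arbitrary open sets, where they show that the density of smooth functions passes to products. We further give a compact metric measure space whose Sobolev spaces are separable but not reflexive.
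\end{abstract}

\maketitle

\section{Introduction}

Sobolev spaces over metric measure spaces have become a standard tool wherever calculus is needed and no smooth structure is available, cf.\ \cite{AILP,HKST}. Cartesian products enter this theory at many points, for instance in work on Ricci curvature bounds \cite{AGSb}, warped products \cite{GH}, and rigidity theorems \cite{GR}. A common way to handle a product is to \textit{separate variables}: one verifies an identity for functions $g(x)h(y)$ and extends it by linearity and continuity. This presupposes that such functions span a dense subspace.

Two constructions compete here. In the terminology which Liebrich and Nendel \cite{LN} use for robust Orlicz spaces, the \textit{top-down} space consists of all functions with integrable partial gradients, and the \textit{bottom-up} space is the closed span of the product functions. The plane $\R\times\R$ is the model case. There the two spaces agree, because a linear smoothing operator in one variable commutes with differentiation in the other. For quadratic energies, spectral theory supplies similar operators. No such linear tool is at hand on a general metric measure space.

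To be specific, fix $p\in[1,\infty)$. Let $X$ and $Y$ be complete separable metric spaces with Borel measures $\mu$ and $\nu$ which are finite on bounded sets. The \textit{Beppo Levi space} $J^{1,p}(X,Y)$ consists of all $f\in L^p(\mu\otimes\nu)$ for which almost all slices $f(\cdot,y)$ and $f(x,\cdot)$ are Sobolev functions and
\begin{equation}\label{eq:norm}
 \|f\|_J:=\|f\|_p+\big\||D_Xf|\big\|_p+\big\||D_Yf|\big\|_p<\infty,
\end{equation}
where $|D_Xf|$ and $|D_Yf|$ are the minimal weak upper gradients of the slices. Eriksson-Bique, Rajala, and Soultanis pose the following problem in \cite[Question 1.7]{ERS}:
\begin{quote}
\textit{If $W^{1,p}(X)$ and $W^{1,p}(Y)$ are separable, is $W^{1,p}(X)\otimes W^{1,p}(Y)$ dense in $J^{1,p}(X,Y)$?}
\end{quote}
They also expect that some separability assumption may be necessary. We answer the question affirmatively and confirm this expectation. If neither measure is purely atomic, Corollary~\ref{cor:metric} states that
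\[
 W^{1,p}(X)\otimes W^{1,p}(Y)\text{ is dense in }J^{1,p}(X,Y)\quad\iff\quad W^{1,p}(X)\text{ and }W^{1,p}(Y)\text{ are separable}.
\]

\section{Main results and related literature}\label{sec:overview}

This section compares our results with earlier work and names the sources of the ideas behind them.

\subsection{Density of product functions}
To our knowledge, the most general previous answer concerns $p=2$ and \textit{infinitesimally quasi-Hilbertian} factors, i.e., Sobolev spaces which can be renormed by a Dirichlet form \cite{ERS}. It rests on the corresponding theorem for products of Dirichlet forms \cite[Chapter V]{BH}. For other exponents, \cite{ERS} leaves the question open even for spaces of finite Hausdorff dimension. Density of product functions is also part of a standing hypothesis of Gigli and Rigoni \cite[Assumption 3.10]{GR}.

Our first main result, Theorem~\ref{thm:dist}, needs no separability at all. It states that the distance of $f$ from the algebraic tensor product equals, up to a factor of $2$, the mean distance of its slices from separable subspaces. The bottom-up space therefore consists precisely of the functions with separable slices. Our second main result, Theorem~\ref{thm:dichotomy}, characterises when every function is of this kind.

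The question arose in the comparison of $J^{1,p}(X,Y)$ with $W^{1,p}(X\times Y)$, cf.\ \cite{AGSb,APS,ERS1,ERS}, but it asks for something different. It is nontrivial already for Euclidean open sets, where that comparison is elementary. Moreover, even a Lipschitz function on a compact product can stay at a positive distance from the tensor product (Example~\ref{ex:sin}).

\subsection{The role of separability}
Our use of separability has a parallel in \cite{LN}. On a separable subspace of a robust Orlicz space, an uncountable family of priors can be reduced to a sequence. A single countable mixture of this sequence then determines the same order as the whole family \cite[Theorem 3.8]{LN}.

We apply two similar steps to the family of \textit{recentred energies}
\[
 g\mapsto\int|D(g-h)|^p\dd\mu,\quad\text{for }h\in W^{1,p}(X).
\]
Norm convergence requires control of all of them, whereas a variational approximation scheme controls only the one functional it minimises. On a separable subspace, one countable mixture controls the whole family (Proposition~\ref{prop:collapse}). The semicontinuity argument involved is familiar from Kadec--Klee renormings, cf.\ \cite{DJ}.

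It matters that the mixture remains compatible with the lattice operations. Its resolvent therefore preserves order, constants, and integrals, as in the theory of nonlinear Dirichlet forms \cite{CG} and of the heat flow on metric measure spaces \cite{AGSa}; see also \cite{CT}. We interpolate this resolvent on Kuhn's triangulation \cite{Kuhn}. The result is a finite sum of products which does not increase any mixed energy in the \textit{other} variable (Proposition~\ref{prop:approx}). The necessity of separability comes from a Cantor scheme, in the spirit of Stegall's work on nonseparable dual spaces \cite{Stegall}.

\subsection{Open sets and weights}
We use only four properties of the gradient, similar to the axioms of \cite{GT}. They also hold for weighted Sobolev spaces on arbitrary open sets. Smooth functions need not be dense in such spaces, cf.\ \cite{Zhikov}. Corollary~\ref{cor:open} shows that they are dense over a product if and only if they are dense over both factors.

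\subsection{Separability without reflexivity}
Reflexive metric Sobolev spaces are separable, and \cite[Section 7.2.2]{AILP} reports no known example against the converse. Hilbert cubes are the standard source of nonreflexive examples, cf.\ \cite{ACD,Heinonen}. Proposition~\ref{prop:cube} shows that the cube with the supremum metric has separable, nonreflexive Sobolev spaces. Our density theorem thus reaches beyond the reflexive case.

\medskip

{\bf Structure of the paper:} Section~\ref{sec:lattices} introduces Sobolev lattices and their Beppo Levi spaces. Section~\ref{sec:closure} contains the two main theorems and the two propositions on which the first one rests. Section~\ref{sec:applications} treats metric measure spaces, open sets, and the Hilbert cube, and Section~\ref{sec:conclusion} gives concluding remarks. The proofs are in Appendices~\ref{app:A}--\ref{app:C}.

\medskip

{\bf Notation:} The exponent $p\in[1,\infty)$ is fixed, and $p'$ is its conjugate. Unless specified further, $(X,\mu)$ and $(Y,\nu)$ are nonzero $\sigma$-finite measure spaces whose $\sigma$-algebras are countably generated up to null sets. In particular, their $L^p$-spaces are separable. Relations between functions hold almost everywhere (a.e.). For a function $f$ on $X\times Y$, we write $f^y:=f(\cdot,y)$ and $f_x:=f(x,\cdot)$. We identify $L^p(\mu\otimes\nu)$ with the Bochner spaces $L^p(\nu;L^p(\mu))$ and $L^p(\mu;L^p(\nu))$. Finally, $(g\otimes h)(x,y):=g(x)h(y)$, and $V\otimes W$ is the linear span of all $g\otimes h$ with $g\in V$ and $h\in W$.

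\section{Sobolev lattices: definition and first properties}\label{sec:lattices}

\subsection{Functions of one variable}

\begin{definition}\label{def:lattice}
A \emph{Sobolev lattice} over $(X,\mu)$ is a linear subspace $V\subset L^p(\mu)$ together with a map $V\ni g\mapsto|Dg|\in L^p(\mu)_+$ with the following properties:
\begin{enumerate}
\item[(S1)] $|D(g+h)|\le|Dg|+|Dh|$ and $|D(cg)|=|c||Dg|$ for all $g,h\in V$ and $c\in\R$.
\item[(S2)] The convex set $\CC_V:=\{(g,G)\in V\times L^p(\mu)\mid|Dg|\le G\}$ is closed in $L^p(\mu)\times L^p(\mu)$.
\item[(S3)] If $g\in V$, then $g\wedge t\in V$ for all $t\ge0$, and $|Dg|=0$ a.e.\ on $\{g=t\}$ for each $t\in\R$.
\item[(S4)] There are measurable $\chi_m\colon X\to[0,1]$ with $\mu(\chi_m>0)<\infty$ and $\{\chi_m=1\}\uparrow X$ such that, for all $g\in V$ and $m\in\N$,
\[
 \chi_mg\in V\quad\text{and}\quad|D(g-\chi_mg)|\le(|g|+|Dg|)\ind_{\{\chi_m<1\}}.
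\]
\end{enumerate}
We set $[g]:=\big\||Dg|\big\|_p$ and $\|g\|_V:=\|g\|_p+[g]$.
\end{definition}

If $\mu$ is finite, (S4) holds with $\chi_m\equiv1$.

\begin{example}\label{ex:lattices}\
\begin{enumerate}[(1)]
\item Let $X$ be a \emph{metric measure space}, i.e., a complete separable metric space with a nonzero Borel measure which is finite on bounded sets. Let $V=W^{1,p}(X)$, and let $|Dg|$ be the minimal weak upper gradient. One may use either test plans or the Newtonian definition, with functions identified a.e. Properties (S1)--(S3) and the Leibniz rule are standard, see \cite{AILP} for test plans and \cite[Chapters 6 and 7]{HKST} for Newtonian spaces. The Leibniz rule gives (S4) with $\chi_m=(1-\dist(\cdot,B(x_0,m)))^+$. The space $V$ contains all Lipschitz functions with bounded support and is therefore dense in $L^p(\mu)$.
\item Let $\Omega\subset\R^d$ be open. We call a measurable $w\colon\Omega\to(0,\infty)$ a \emph{weight} if it is integrable on bounded subsets of $\Omega$ and $w^{-1/p}\in L^{p'}_{\rm loc}(\Omega)$. For ${\rm d}\mu=w\dd x$, H\"older's inequality gives a continuous inclusion $L^p(\mu)\subset L^1_{\rm loc}(\Omega)$. The space
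\[
 W^{1,p}(\Omega,w):=\big\{g\in W^{1,1}_{\rm loc}(\Omega)\,\big|\,g,|\nabla g|\in L^p(\mu)\big\}
\]
is a Sobolev lattice with $|Dg|=|\nabla g|$. For (S2), note that gradients dominated by an $L^p$-convergent sequence have a weakly convergent subsequence. The other properties are classical. The space is separable, since it embeds in $L^p(\mu)^{d+1}$.
\end{enumerate}
\end{example}

A Sobolev lattice need not be separable. For questions of measurability, the Polish space $\CC_V$ serves as a substitute.

\begin{proposition}\label{prop:basic}
Every Sobolev lattice $V$ has the following properties:
\begin{enumerate}[\rm(1)]
\item $V$ is a Banach space and a vector sublattice of $L^p(\mu)$. For all $g,h\in V$ and $t\in\R$,
\begin{equation}\label{eq:local}
 |Dg|=|Dh|\quad\text{a.e.\ on }\{g-h=t\}.
\end{equation}
\item On $\CC_V$, the function $(g,G)\mapsto[g]$ is lower semicontinuous, and the map $(g,G)\mapsto|Dg|\in L^p(\mu)$ is Borel.
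\item A subset of $V$ is separable for $\|\cdot\|_V$ if and only if it is separable for the seminorm $[\,\cdot\,]$.
\end{enumerate}
\end{proposition}

\subsection{Functions of two variables}
From now on, $V$ and $W$ are Sobolev lattices over $(X,\mu)$ and $(Y,\nu)$, respectively. We set
\begin{align*}
 \CC_X&:=\big\{(f,G)\in L^p(\mu\otimes\nu)^2\,\big|\,(f^y,G^y)\in\CC_V\text{ for a.e.\ }y\big\},\\
 \CC_Y&:=\big\{(f,H)\in L^p(\mu\otimes\nu)^2\,\big|\,(f_x,H_x)\in\CC_W\text{ for a.e.\ }x\big\}.
\end{align*}

\begin{lemma}\label{lem:slices}
The sets $\CC_X$ and $\CC_Y$ are convex and weakly closed. If $(f,G)\in\CC_X$, there is $|D_Xf|\in L^p(\mu\otimes\nu)$ with $|D_Xf|^y=|Df^y|$ for a.e.\ $y$. The analogous statement for $\CC_Y$ defines $|D_Yf|$.
\end{lemma}

\begin{definition}
The \emph{Beppo Levi space} $J=J(V,W)$ is the set of all $f$ for which there are $G$ and $H$ with $(f,G)\in\CC_X$ and $(f,H)\in\CC_Y$. It carries the norm \eqref{eq:norm}.
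\end{definition}

For metric measure spaces, this is the space $J^{1,p}(X,Y)$ of \cite{ERS} with an equivalent norm. Note that $V\otimes W\subset J$ and
\begin{equation}\label{eq:cross}
 \|g\|_V\|h\|_p\le\|g\otimes h\|_J\le\|g\|_V\|h\|_W,\quad\text{for }g\in V\text{ and }h\in W.
\end{equation}

\section{The closure of the tensor product}\label{sec:closure}

\subsection{A distance formula and a dichotomy}
We say that $f\in J$ has \emph{separable slices} if there are separable subspaces $S\subset V$ and $T\subset W$ with $f^y\in S$ for a.e.\ $y$ and $f_x\in T$ for a.e.\ $x$. To measure the failure of this property, set
\[
 \omega_X(f):=\inf_{(h_j)_{j\in\N}\subset V}\Big(\int_Y\inf_{j\in\N}\,[f^y-h_j]^p\dd\nu(y)\Big)^{1/p}.
\]
The integrand is measurable by Proposition~\ref{prop:basic}(2). We define $\omega_Y$ symmetrically and put $\omega:=\omega_X+\omega_Y$.

\begin{theorem}\label{thm:dist}
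For all $f\in J$,
\[
 \omega(f)\le\inf_{u\in V\otimes W}\|f-u\|_J\le2\,\omega(f).
\]
In particular, $f$ lies in the closure of $V\otimes W$ if and only if it has separable slices.
\end{theorem}

It remains to decide when all elements of $J$ have separable slices.

\begin{theorem}\label{thm:dichotomy}
Consider the following statements:
\begin{enumerate}[\rm(1)]
\item $V$ is separable or $\nu$ is purely atomic, and $W$ is separable or $\mu$ is purely atomic.
\item $V\otimes W$ is dense in $J$.
\end{enumerate}
Then {\rm(1)} implies {\rm(2)}. If $V$ is dense in $L^p(\mu)$ and $W$ is dense in $L^p(\nu)$, the two statements are equivalent.
\end{theorem}

\subsection{Mixed energies}
The upper bound in Theorem~\ref{thm:dist} will be reduced to the following situation.

\begin{assumption}\label{ass:finite}
The measures $\mu$ and $\nu$ are probability measures, and $V$ and $W$ contain the constants.
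\end{assumption}

\begin{definition}\label{def:mixed}
Let $(h_j)_{j\in\N}\subset V$. Let $\Theta\colon[0,\infty)\to[0,\infty)$ be convex and nondecreasing with $\Theta(0)=0$ and $\Theta(t)/t\to\infty$ as $t\to\infty$. Set $h_0:=0$, $\phi_0(t):=\Theta(t^p)$, and
\[
 h_{-j}:=-h_j,\qquad\phi_j(t):=\phi_{-j}(t):=\frac{2^{-j}\,t^p}{1+[h_j]^p},\quad\text{for }j\ge1.
\]
The \emph{mixed energy} with \emph{centres} $(h_j)_{j\in\N}$ is
\[
 \CE(g):=\sum_{j\in\Z}e_j(g)\in[0,\infty],\quad\text{where }e_j(g):=\int_X\phi_j\big(|D(g-h_j)|\big)\dd\mu\text{ for }g\in V.
\]
\end{definition}

The term $e_0$ provides uniform integrability, which lets us include $p=1$. The next proposition is our counterpart of the collapse to a single prior in \cite{LN}: on the closure of the centres, control of $\CE$ alone gives convergence in norm.

\begin{proposition}\label{prop:collapse}
Let Assumption~\ref{ass:finite} hold, and let $\CE$ be a mixed energy on $V$ with centres $(h_j)_{j\in\N}$. Suppose that $f,u_n\in J$ satisfy $u_n\to f$ in $L^p(\mu\otimes\nu)$ and
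\[
 \limsup_{n\to\infty}\int_Y\CE(u_n^y)\dd\nu\le\int_Y\CE(f^y)\dd\nu<\infty.
\]
Then,
\[
 \limsup_{n\to\infty}\big\||D_X(u_n-f)|\big\|_p\le2\Big(\int_Y\inf_{j\in\N}\,[f^y-h_j]^p\dd\nu\Big)^{1/p}.
\]
\end{proposition}

The energy inequality required here can be arranged in both variables at once.

\begin{proposition}\label{prop:approx}
Let Assumption~\ref{ass:finite} hold, and let $\CE$ and $\CF$ be mixed energies on $V$ and $W$, respectively. Suppose that $f\in J$ satisfies $|f|\le1$ and $\int_Y\CE(f^y)\dd\nu<\infty$. Then there are $u_n\in V\otimes W$ with $u_n\to f$ in $L^p(\mu\otimes\nu)$ and
\[
 \int_Y\CE(u_n^y)\dd\nu\le\int_Y\CE(f^y)\dd\nu+\frac1n,\qquad\int_X\CF\big((u_n)_x\big)\dd\mu\le\int_X\CF(f_x)\dd\mu.
\]
\end{proposition}

\section{Applications}\label{sec:applications}

\subsection{Metric measure spaces}
Let $X$ and $Y$ be metric measure spaces. We equip $X\times Y$ with the metric $(d_X^2+d_Y^2)^{1/2}$ and the measure $\mu\otimes\nu$. For $p>1$, \cite[Theorems 1.5 and 1.6]{ERS} state that
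\[
 W^{1,p}(X)\otimes W^{1,p}(Y)\subset W^{1,p}(X\times Y)\subset J^{1,p}(X,Y)
\]
and that, for all $f\in W^{1,p}(X\times Y)$,
\begin{equation}\label{eq:ERS}
 \big(|D_Xf|^2+|D_Yf|^2\big)^{1/2}\le|Df|,\quad\text{with equality if }f\in W^{1,p}(X)\otimes W^{1,p}(Y).
\end{equation}
We use these facts only for (3) and (4) below. The implication from (1) to (2) answers \cite[Question 1.7]{ERS}.

\begin{corollary}\label{cor:metric}
Let $p\in[1,\infty)$, and consider the following statements:
\begin{enumerate}[\rm(1)]
\item $W^{1,p}(X)$ and $W^{1,p}(Y)$ are separable.
\item $W^{1,p}(X)\otimes W^{1,p}(Y)$ is dense in $J^{1,p}(X,Y)$.
\item $W^{1,p}(X)\otimes W^{1,p}(Y)$ is dense in $W^{1,p}(X\times Y)$.
\item $W^{1,p}(X\times Y)$ is separable.
\end{enumerate}
Then {\rm(1)} implies {\rm(2)}, and for $p>1$ also {\rm(3)} and {\rm(4)}. If neither $\mu$ nor $\nu$ is purely atomic, {\rm(1)} and {\rm(2)} are equivalent, and for $p>1$ all four statements are equivalent.
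\end{corollary}

By (S3), (S4), and \eqref{eq:cross}, one may restrict to bounded factors with bounded support in (2) and (3).

\subsection{Products of open sets}
Call a pair $(\Omega,w)$ as in Example~\ref{ex:lattices}(2) \emph{regular} if the restrictions of functions in $C_c^\infty(\R^d)$ are dense in $W^{1,p}(\Omega,w)$. The next result makes no assumption on the boundaries.

\begin{corollary}\label{cor:open}
For $i=1,2$, let $w_i$ be a weight on an open set $\emptyset\ne\Omega_i\subset\R^{d_i}$.
\begin{enumerate}[\rm(1)]
\item $W^{1,p}(\Omega_1,w_1)\otimes W^{1,p}(\Omega_2,w_2)$ is dense in $W^{1,p}(\Omega_1\times\Omega_2,w_1\otimes w_2)$.
\item $(\Omega_1\times\Omega_2,w_1\otimes w_2)$ is regular if and only if $(\Omega_1,w_1)$ and $(\Omega_2,w_2)$ are regular.
\end{enumerate}
\end{corollary}

\subsection{Two metrics on the Hilbert cube}
Both sides of the dichotomy occur on the same compact set. Let $Q:=\prod_{n\ge1}[0,2^{-n}]$ carry the product $\mu$ of the normalised Lebesgue measures, and consider
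\[
 d_\infty(x,x'):=\sup_n|x_n-x_n'|\quad\text{and}\quad d_1(x,x'):=\sum_n|x_n-x_n'|.
\]
Here we use the Newtonian definition of $W^{1,p}$.

\begin{proposition}\label{prop:cube}
For every $p\in[1,\infty)$, the following assertions hold:
\begin{enumerate}[\rm(1)]
\item $W^{1,p}(Q,d_\infty)$ is separable and contains an isomorphic copy of $\ell^1$. In particular, it is not reflexive.
\item In $W^{1,p}(Q,d_1)$, the functions $g_a(x):=\sum_na_nx_n$, $a\in\ell^\infty$, satisfy $|Dg_a|=\|a\|_\infty$. In particular, this space is not separable.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:sin}
Let $X=(Q,d_1)$, let $Y=[0,1]$ carry Lebesgue measure, and consider the Lipschitz function
\[
 f(x,y):=\sum_{n\ge1}x_n\sin(ny).
\]
For $0<y<y'\le1$, the Ces\`aro means of $(\sin ny-\sin ny')^2$ tend to $1$. Hence $[f^y-f^{y'}]\ge1$ by Proposition~\ref{prop:cube}(2). A given $h\in W^{1,p}(X)$ can thus satisfy $[f^y-h]<\frac12$ for at most one $y>0$, so that $\omega_X(f)\ge\frac12$. By Theorem~\ref{thm:dist}, $\|f-u\|_J\ge\frac12$ for all $u\in W^{1,p}(X)\otimes W^{1,p}(Y)$.
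\end{example}

\section{Conclusion}\label{sec:conclusion}
For first-order Sobolev spaces, nonseparability of the slices is the only obstruction to separating variables in norm. Reflexivity, finite dimension, and a quadratic energy are not needed. We do not know whether the constant $2$ in Theorem~\ref{thm:dist} is optimal. Since the method relies on the lattice structure, it says nothing about derivatives of higher order.

\appendix

\section{Proofs of Section~\ref{sec:lattices}}\label{app:A}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(1) By (S3), $g\wedge h=h+(g-h)\wedge0\in V$. Equation \eqref{eq:local} follows from (S3) and $\big||Dg|-|Dh|\big|\le|D(g-h)|$. If $\sum_n\|g_n\|_V<\infty$, then (S1) and (S2) give $\big(\sum_{n\ge k}g_n,\sum_{n\ge k}|Dg_n|\big)\in\CC_V$ for all $k$. Hence the series converges in $V$, and $V$ is complete.

(2) Let $(g_n,G_n)\to(g,G)$ in $\CC_V$. Every subsequence has a further subsequence along which the $G_n$ are dominated by one function in $L^p(\mu)$. Order intervals of $L^p(\mu)$ are weakly compact, so we may also assume $|Dg_n|\to K$ weakly. As $\CC_V$ is closed and convex, $(g,K)\in\CC_V$, i.e., $|Dg|\le K$. This proves the lower semicontinuity of $[g]$, and also that of $\int_A|Dg|\dd\mu$ whenever $\mu(A)<\infty$. Countably many of the functionals $\int_A\cdot\dd\mu$ separate the points of the separable Banach space $L^p(\mu)$ and therefore generate its Borel $\sigma$-algebra. Thus $(g,G)\mapsto|Dg|$ is Borel.

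(3) If $S\subset V$ is separable for $[\,\cdot\,]$, then $g\mapsto(g,g)$ embeds $(S,\|\cdot\|_V)$ isometrically in the separable pseudometric space $L^p(\mu)\times(S,[\,\cdot\,])$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slices}]
Convexity follows from (S1). A convergent sequence in $L^p(\mu\otimes\nu)$ has a subsequence whose slices converge in $L^p(\mu)$ for a.e.\ $y$. Hence $\CC_X$ is closed by (S2), and thus weakly closed. If $(f,G)\in\CC_X$, then $y\mapsto|Df^y|\in L^p(\mu)$ is measurable by Proposition~\ref{prop:basic}(2), and $|Df^y|\le G^y$. It therefore defines an element of $L^p(\nu;L^p(\mu))$. The same arguments apply to $\CC_Y$.
\end{proof}

\section{Proofs of Section~\ref{sec:closure}}\label{app:B}

We prove the two propositions before the theorems. Assumption~\ref{ass:finite} is in force up to the end of the proof of Proposition~\ref{prop:approx}, and $\CE=\sum_je_j$ is a mixed energy on $V$.

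\begin{lemma}\label{lem:lsc}
Let $u_n\in J$ satisfy $u_n\to u$ in $L^p(\mu\otimes\nu)$ and $\sup_n\int_Ye_0(u_n^y)\dd\nu<\infty$. Then $(u,G)\in\CC_X$ for some $G$ and, for all $j\in\Z$ and all measurable $B\subset Y$,
\[
 \int_Be_j(u^y)\dd\nu\le\liminf_{n\to\infty}\int_Be_j(u_n^y)\dd\nu.
\]
\end{lemma}

\begin{proof}
We regard $h_j$ as a function on $X\times Y$. Since $\Theta$ is superlinear, the functions $|D_Xu_n|^p$ are uniformly integrable. Hence the sequence $K_n:=|D_X(u_n-h_j)|\le|D_Xu_n|+|Dh_j|$ is relatively weakly compact in $L^p(\mu\otimes\nu)$; for $p=1$, this is the Dunford--Pettis Theorem. Pass to a subsequence which realises the lower limit and along which $K_n\to K$ weakly. By Lemma~\ref{lem:slices}, $(u-h_j,K)\in\CC_X$. For $j=0$, this is the first assertion.

The functional $K\mapsto\int_{X\times B}\phi_j(|K|)\dd(\mu\otimes\nu)$ is convex and, by Fatou's Lemma, lower semicontinuous. It is therefore weakly lower semicontinuous. As $\phi_j$ is nondecreasing and $|D_X(u-h_j)|\le K$, the inequality follows.
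\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
After discarding finitely many terms, $\int_Y\CE(u_n^y)\dd\nu$ is bounded in $n$. Fix $j\in\N$ and a measurable set $B\subset Y$, and write
\[
 \int_Y\CE(u_n^y)\dd\nu=\int_Be_j(u_n^y)\dd\nu+\Big(\int_{Y\setminus B}e_j(u_n^y)\dd\nu+\sum_{i\ne j}\int_Ye_i(u_n^y)\dd\nu\Big).
\]
By Lemma~\ref{lem:lsc} and Fatou's Lemma for series, the lower limit of the bracket is at least its value at $f$, which is finite. The hypothesis thus gives $\limsup_n\int_Be_j(u_n^y)\dd\nu\le\int_Be_j(f^y)\dd\nu$. As $e_j$ is a positive multiple of $[\,\cdot-h_j]^p$, the inequality $(a+b)^p\le2^{p-1}(a^p+b^p)$ yields
\begin{equation}\label{eq:oneterm}
 \limsup_{n\to\infty}\int_B[u_n^y-f^y]^p\dd\nu\le2^p\int_B[f^y-h_j]^p\dd\nu.
\end{equation}
Set $\rho(y):=\inf_{j\in\N}[f^y-h_j]$ and let $\eps>0$. Up to a null set, partition $Y$ into measurable sets $B_j$, $j\in\N$, such that $[f^y-h_j]^p\le\rho(y)^p+\eps$ on $B_j$. The functions $|D_X(u_n-f)|^p$ are uniformly integrable. Hence there is $m$ such that their integrals over $X\times\bigcup_{j>m}B_j$ are at most $\eps$ for all $n$. Applying \eqref{eq:oneterm} to $B_1,\dots,B_m$, we obtain
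\[
 \limsup_{n\to\infty}\big\||D_X(u_n-f)|\big\|_p^p\le2^p\Big(\int_Y\rho^p\dd\nu+\eps\Big)+\eps.
\]
Let $\eps\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Fix $n\in\N$. For each $h\in L^\infty(\mu)$, the functional $\Phi_h(g):=\CE(g)+n\|g-h\|_2^2$ has a unique minimiser $Rh$ in $V\cap L^\infty(\mu)$, and $\|Rh\|_\infty\le\|h\|_\infty$. Moreover, for $c\in\R$ and $h'\in L^\infty(\mu)$,
\begin{equation}\label{eq:R}
 R(h+c)=Rh+c,\qquad\int Rh\dd\mu=\int h\dd\mu,\qquad h\le h'\ \Longrightarrow\ Rh\le Rh'.
\end{equation}
\end{lemma}

\begin{proof}
The energy $\CE$ is convex, even, finite at $0$, and invariant under adding constants. Thus the constants minimise it. For $g,g'\in V$, applying \eqref{eq:local} on $\{g\le g'\}$ and on its complement gives
\begin{equation}\label{eq:modular}
 \CE(g\wedge g')+\CE(g\vee g')=\CE(g)+\CE(g').
\end{equation}
For constant $g'$, this shows that truncation from above or below does not increase $\CE$. Hence $\Phi_h$ has a minimising sequence which is bounded by $\|h\|_\infty$. By the parallelogram law,
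\[
 \Phi_h\big(\tfrac{g+g'}2\big)+\tfrac n4\|g-g'\|_2^2\le\tfrac12\big(\Phi_h(g)+\Phi_h(g')\big).
\]
So there is at most one minimiser, and the minimising sequence converges in $L^2(\mu)$. Being uniformly bounded, it converges in $L^p(\mu)$ as well. Lemma~\ref{lem:lsc}, with $Y$ a single point, shows that the limit lies in $V$ and is a minimiser.

The first identity in \eqref{eq:R} follows from uniqueness. The second holds because $c\mapsto\Phi_h(Rh+c)$ is minimal at $c=0$. Finally, let $h\le h'$, $g:=Rh$, and $g':=Rh'$. Pointwise,
\[
 (g\wedge g'-h)^2+(g\vee g'-h')^2=(g-h)^2+(g'-h')^2-2(g-g')^+(h'-h).
\]
Together with \eqref{eq:modular}, this gives $\Phi_h(g\wedge g')+\Phi_{h'}(g\vee g')\le\Phi_h(g)+\Phi_{h'}(g')$. By uniqueness, $g\wedge g'=g$.
\end{proof}

We recall Kuhn's triangulation of $\R^N$ with mesh $\delta>0$, cf.\ \cite{Kuhn}. It is cut out by the hyperplanes on which some $z_i$ or some $z_i-z_k$, $i\ne k$, takes a value in $\delta\Z$. Its simplices are the convex hulls of the chains
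\begin{equation}\label{eq:chain}
 v^0\in\delta\Z^N,\qquad v^l=v^{l-1}+\delta\mathbf e_{\pi(l)},\quad l=1,\dots,N,
\end{equation}
where $\pi$ is a permutation and $\mathbf e_1,\dots,\mathbf e_N$ are the unit vectors. In particular, $v^N-v^0=(\delta,\dots,\delta)$. For $v\in\delta\Z^N$, the function
\[
 \theta_v(z):=\Big(1-\delta^{-1}\max_i(z_i-v_i)^+-\delta^{-1}\max_i(v_i-z_i)^+\Big)^+
\]
is affine on each simplex, equals $1$ at $v$, and vanishes at all other vertices. Thus $\sum_v\theta_v=1$.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Fix $n\in\N$, and let $R$ be as in Lemma~\ref{lem:resolvent}.

\textit{Step 1: Construction.} Let $A_1,\dots,A_N$ be a partition of $X$ into sets of positive measure. Put
\[
 a_i(y):=\frac1{\mu(A_i)}\int_{A_i}f(x,y)\dd\mu(x)\in[-1,1],\qquad\iota z:=\sum_{i=1}^Nz_i\ind_{A_i}\quad\text{for }z\in\R^N,
\]
and $a:=(a_1,\dots,a_N)$. For $k\in W$, the map $x\mapsto(f_x-k,|D(f_x-k)|)$ is Bochner integrable with values in the closed convex set $\CC_W$. Its average over $A_i$ lies in $\CC_W$ as well. Hence $a_i\in W$ and
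\begin{equation}\label{eq:average}
 |D(a_i-k)|\le\frac1{\mu(A_i)}\int_{A_i}|D(f_x-k)|\dd\mu(x).
\end{equation}
The function $\iota a(y)$ is the conditional expectation of $f^y$ given the partition. By martingale convergence and bounded convergence, we can choose the partition and $\delta\in(0,1]$ such that
\[
 r(y):=\|\iota a(y)-f^y\|_2+\delta\quad\text{satisfies}\quad\int_Yr^2\dd\nu\le n^{-2}.
\]
Define
\[
 u:=u_n:=\sum_{v\in\delta\Z^N}R(\iota v)\otimes(\theta_v\circ a).
\]
Only the finitely many $v\in[-2,2]^N$ contribute, and $|u|\le2$. Since $W$ is a vector lattice containing the constants, $\theta_v\circ a\in W$. Thus $u\in V\otimes W$.

\textit{Step 2: The first variable.} If $\theta_v(a(y))>0$, then $\max_i|v_i-a_i(y)|\le\delta$, and so $\|\iota v-f^y\|_2\le r(y)$. Comparing the minimiser $R(\iota v)$ with $f^y$ gives
\[
 \CE\big(R(\iota v)\big)+n\|R(\iota v)-\iota v\|_2^2\le\CE(f^y)+nr(y)^2.
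\]
The slice $u^y$ is a convex combination of these functions $R(\iota v)$. Consequently, for a.e.\ $y$,
\[
 \CE(u^y)\le\CE(f^y)+nr(y)^2\quad\text{and}\quad\|u^y-f^y\|_2\le\sqrt{\CE(f^y)/n}+2r(y).
\]
Integrating the first estimate gives the asserted bound for $\CE$. The second shows that $u_n\to f$ in $L^2(\mu\otimes\nu)$, and hence, by boundedness, in $L^p(\mu\otimes\nu)$.

\textit{Step 3: The second variable.} Partition $Y$ into finitely many measurable sets $Y_\sigma$, indexed by simplices, such that $a(y)\in\sigma$ for $y\in Y_\sigma$. Fix $\sigma$ with vertices as in \eqref{eq:chain}, and set
\[
 \kappa_{\pi(l)}:=\delta^{-1}\big(R(\iota v^l)-R(\iota v^{l-1})\big),\quad l=1,\dots,N.
\]
We have $\iota v^l-\iota v^{l-1}=\delta\ind_{A_{\pi(l)}}$ and $\iota v^N=\iota v^0+\delta$. The three properties in \eqref{eq:R} therefore give
\begin{equation}\label{eq:kappa}
 \sum_{i=1}^N\kappa_i=1,\qquad\int\kappa_i\dd\mu=\mu(A_i),\qquad\kappa_i\ge0.
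\end{equation}
Two affine functions which agree at the vertices of $\sigma$ agree on $\sigma$. Hence
\[
 u(x,y)=R(\iota v^0)(x)+\sum_{i=1}^N\kappa_i(x)\big(a_i(y)-v_i^0\big),\quad\text{for }y\in Y_\sigma.
\]
Let $\int_Y\phi(|D(\,\cdot-k)|)\dd\nu$ be one of the summands of $\CF$. For a.e.\ $x$, the functions $u_x-k$ and $\sum_i\kappa_i(x)(a_i-k)$ in $W$ differ by a constant on $Y_\sigma$. By \eqref{eq:local}, (S1), and the monotonicity and convexity of $\phi$,
\[
 \phi\big(|D(u_x-k)|\big)\le\sum_{i=1}^N\kappa_i(x)\,\phi\big(|D(a_i-k)|\big)\quad\text{a.e.\ on }Y_\sigma.
\]
We integrate over $X\times Y_\sigma$, use \eqref{eq:kappa}, and sum over $\sigma$. With \eqref{eq:average} and Jensen's inequality, this gives
\begin{align*}
 \int_X\int_Y\phi\big(|D(u_x-k)|\big)\dd\nu\dd\mu&\le\sum_{i=1}^N\mu(A_i)\int_Y\phi\big(|D(a_i-k)|\big)\dd\nu\\
 &\le\int_X\int_Y\phi\big(|D(f_x-k)|\big)\dd\nu\dd\mu.
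\end{align*}
Summing over all summands of $\CF$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Write $\Delta(f):=\inf_{u\in V\otimes W}\|f-u\|_J$.

\textit{Step 1: The lower bound.} The functional $\omega_X$ is a seminorm; for subadditivity, use all pairwise sums of two given sequences. The zero sequence shows $\omega_X(f)\le\||D_Xf|\|_p$. The same holds for $\omega_Y$. Clearly, $\omega$ vanishes on functions with separable slices, and in particular on $V\otimes W$. Thus $\omega(f)=\omega(f-u)\le\|f-u\|_J$ for all $u\in V\otimes W$.

By merging countably many sequences, one sees that the infima defining $\omega_X$ and $\omega_Y$ are attained. In view of Proposition~\ref{prop:basic}(3), $\omega(f)=0$ therefore holds only if $f$ has separable slices. It remains to prove $\Delta\le2\omega$.

\textit{Step 2: Finite measures.} Suppose that $\mu$ and $\nu$ are finite, $V$ and $W$ contain the constants, and $f$ is bounded. Rescaling $\mu$, $\nu$, or $f$ multiplies $\Delta(f)$ and $\omega(f)$ by the same factor. So we may suppose that Assumption~\ref{ass:finite} holds and $|f|\le1$. The de la Vall\'ee Poussin Theorem provides $\Theta$ as in Definition~\ref{def:mixed} such that $\Theta(|D_Xf|^p+|D_Yf|^p)$ is integrable. Let $\CE$ and $\CF$ be the mixed energies built from $\Theta$ and arbitrary centres $(h_j)\subset V$ and $(k_j)\subset W$. Then $\int\CE(f^y)\dd\nu$ and $\int\CF(f_x)\dd\mu$ are finite. Take $(u_n)$ from Proposition~\ref{prop:approx} and apply Proposition~\ref{prop:collapse} in each variable. This gives
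\[
 \Delta(f)\le2\Big(\int_Y\inf_j\,[f^y-h_j]^p\dd\nu\Big)^{1/p}+2\Big(\int_X\inf_j\,[f_x-k_j]^p\dd\mu\Big)^{1/p}.
\]
Taking the infimum over the centres yields $\Delta(f)\le2\omega(f)$.

\textit{Step 3: Truncation.} In the general case, $\Delta$ and $\omega$ are continuous seminorms, so it suffices to consider a dense subset of $J$. Let $f\in J$. By (S3) and \eqref{eq:local}, $f_M:=(f\wedge M)\vee(-M)$ lies in $J$ and $|D_X(f-f_M)|=\ind_{\{|f|>M\}}|D_Xf|$, and likewise for $D_Y$. Thus $f_M\to f$ in $J$ as $M\to\infty$. By (S4) and dominated convergence, $\chi_mf\to f$ in $J$, and the same holds for the cut-offs on $Y$. We may therefore assume that $f$ is bounded and vanishes outside a rectangle $A\times B$ with $\mu(A),\nu(B)<\infty$.

Let $\eps>0$. Choose $(h_j)\subset V$ with $h_1=0$ and
\begin{equation}\label{eq:centres}
 \Big(\int_Y\inf_j\,[f^y-h_j]^p\dd\nu\Big)^{1/p}<\omega_X(f)+\eps.
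\end{equation}
By (S4), $\limsup_m\inf_j[f^y-\chi_mh_j]\le\inf_j[f^y-h_j]$, and all these infima are dominated by $[f^y]$. By Fatou's Lemma, \eqref{eq:centres} persists for $(\chi_mh_j)_j$ if $m$ is large. After enlarging $A$, we may thus assume that all $h_j$ vanish outside $A$. We choose $(k_j)\subset W$ and enlarge $B$ in the same way.

\textit{Step 4: Adjoining the constants.} Add a new point $*$ to $A$ and to $B$, and give it a positive mass of at least $\eps^{-p}(\mu(A)+\nu(B))$. This yields finite measure spaces $\hat X=A\cup\{*\}$ and $\hat Y=B\cup\{*\}$. For $g\in L^p(\hat X)$, let $Pg\in L^p(\mu)$ equal $g-g(*)$ on $A$ and $0$ elsewhere. Then $\|Pg\|_p\le(1+\eps)\|g\|_p$. Set
\[
 \hat V:=\{g\in L^p(\hat X)\mid Pg\in V\},\qquad|Dg|:=|DPg|\text{ on }A,\qquad|Dg|(*):=0.
\]
By (S3), $|DPg|$ vanishes outside $A$. Hence $\hat V$ inherits (S1), (S2), and the second part of (S3). For the first part of (S3), let $s:=t-g(*)$. Then $P(g\wedge t)=Pg\wedge s$ if $s\ge0$, and $P(g\wedge t)=Pg+(-Pg)\wedge|s|$ if $s<0$. So $\hat V$ is a Sobolev lattice which contains the constants. Define $\hat W$ analogously.

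Restrict $f$, $h_j$, and $k_j$ to $A\times B$, $A$, and $B$, and extend them by $0$ wherever a coordinate equals $*$. This turns $f$ into some $\hat f\in J(\hat V,\hat W)$. Since $h_1=0$ and $k_1=0$, the new slices contribute nothing to $\omega$, and $\omega(\hat f)\le\omega(f)+2\eps$. For $u\in J(\hat V,\hat W)$, define
\[
 \Lambda u(x,y):=u(x,y)-u(*,y)-u(x,*)+u(*,*)\quad\text{on }A\times B,
\]
and $\Lambda u:=0$ elsewhere. Then $\Lambda\hat f=f$, $\Lambda(\hat V\otimes\hat W)\subset V\otimes W$, and $\|\Lambda u\|_p\le(1+\eps)^2\|u\|_p$. For $y\in B$, we have $(\Lambda u)^y=P(u^y-u^*)$. Hence $|D_X\Lambda u|$ vanishes outside $A\times B$ and is bounded there by $|D_Xu|(x,y)+|D_Xu|(x,*)$. By the choice of the mass, $\||D_X\Lambda u|\|_p\le(1+\eps)\||D_Xu|\|_p$, and likewise for $D_Y$. Thus $\Lambda$ maps $J(\hat V,\hat W)$ to $J$ with norm at most $(1+\eps)^2$. By Step 2,
\[
 \Delta(f)\le(1+\eps)^2\Delta(\hat f)\le2(1+\eps)^2\big(\omega(f)+2\eps\big).
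\]
Let $\eps\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:cantor}
Suppose that $V$ is not separable, $W$ is dense in $L^p(\nu)$, and $\nu$ is not purely atomic. Then there is $f\in J$ with $\omega_X(f)>0$. Moreover, $f$ is the $L^p$-limit of functions $f_n\in V\otimes W$ which satisfy $|D_Xf_n|+|D_Yf_n|\le K_n$ for an $L^p$-convergent sequence $(K_n)$.
\end{lemma}

\begin{proof}
\textit{Step 1: A function with a diffuse distribution.} Choose $Y_0\subset Y$ of finite positive measure on which $\nu$ is atomless. Choose $w_n\in W$ with $\|w_n\|_W\le2^{-n}$ whose span is dense in $L^p(\nu)$, and representatives with $\sum_n|w_n|<\infty$ everywhere. The map $w:=(w_n)_n\colon Y_0\to\R^\N$ is not constant on any set of positive measure, for otherwise every element of $L^p(\nu)$ would be constant there. Hence $w(y)\ne w(y')$ for a.e.\ pair $(y,y')\in Y_0^2$. For each such pair, $\sum_nt_nw_n(y)\ne\sum_nt_nw_n(y')$ for Lebesgue-a.e.\ $t\in[0,1]^\N$. By Fubini's Theorem, there is $\psi=\sum_nt_nw_n\in W$ with $\psi(y)\ne\psi(y')$ for a.e.\ pair in $Y_0^2$. Thus the image $\lambda$ of $\nu|_{Y_0}$ under $\psi$ has no atoms. Replacing $\psi$ by $-\psi$ if necessary, we find a compact interval $I_\emptyset\subset(0,\infty)$ with $\alpha:=\lambda(I_\emptyset)>0$.

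\textit{Step 2: A Cantor scheme in $\R$.} Let $s$ range over the finite binary words, and let $|s|$ denote the length. Since $\lambda$ has no atoms, we can recursively choose disjoint compact intervals $I_{s0}$ and $I_{s1}$ in the interior of $I_s$ such that
\[
 \lambda(I_s)=2^{-|s|-1}\big(1+2^{-|s|}\big)\alpha,\quad\text{for all }s.
\]
The sets $I_\beta:=\bigcap_nI_{\beta|n}$, $\beta\in\{0,1\}^\N$, are $\lambda$-null, and their union is a compact set of measure $\alpha/2$. Choose continuous piecewise affine functions $\tau_s\colon\R\to[0,1]$ with $\tau_s=1$ on $I_s$. We require that $\tau_\emptyset$ has compact support in $(0,\infty)$ and that $\tau_{s0}$ and $\tau_{s1}$ have disjoint supports inside $I_s$. Then $\psi_s:=\tau_s\circ\psi$ is a finite linear combination of functions $(\psi-t)^+$ with $t>0$. Hence $\psi_s\in W$ by (S3). Fix $\eta_n\in(0,2^{-n}]$ with
\begin{equation}\label{eq:eta}
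 \eta_n\sum_{|s|=n+1}\|\psi_s\|_W\le2^{-n},\quad\text{for }n\ge0.
\end{equation}

\textit{Step 3: A Cantor scheme in $\CC_V$.} By Proposition~\ref{prop:basic}(3), there are $\eps>0$ and an uncountable set $\Gamma\subset V$ with $[g-g']>\eps$ for all distinct $g,g'\in\Gamma$. Equip $\CC_V$ with the complete separable metric $\|g-g'\|_p+\|G-G'\|_p$. After removing countably many points, the set $Z:=\{(g,|Dg|)\mid g\in\Gamma\}$ has no isolated points. By Proposition~\ref{prop:basic}(2), applied to $(g-g',G+G')$, the set
\[
 O:=\big\{\big((g,G),(g',G')\big)\in\CC_V^2\,\big|\,[g-g']>\eps\big\}
\]
is open in $\CC_V^2$. It contains all pairs of distinct points of $Z$. We can therefore recursively choose open sets $U_s\subset\CC_V$ which meet $Z$, have diameter at most $\eta_{|s|}$, and satisfy
\[
 \overline{U_{s0}}\cup\overline{U_{s1}}\subset U_s\quad\text{and}\quad U_{s0}\times U_{s1}\subset O.
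\]
Pick $z_s=(g_s,G_s)\in U_s$. For $\beta\in\{0,1\}^\N$, the points $z_{\beta|n}$ converge to some $(g_\beta,G_\beta)\in\bigcap_nU_{\beta|n}$. By construction, $[g_\beta-g_{\beta'}]>\eps$ for $\beta\ne\beta'$.

\textit{Step 4: The function $f$.} Let $s^-$ be the word $s$ without its last letter, and set $z_{\emptyset^-}:=(0,0)$. Define
\[
 f_n:=\sum_{|s|\le n}(g_s-g_{s^-})\otimes\psi_s,\quad F_n:=\sum_{|s|\le n}(G_s-G_{s^-})\otimes\psi_s,\quad H:=\sum_s|g_s-g_{s^-}|\otimes|D\psi_s|.
\]
By \eqref{eq:eta}, the three corresponding series converge absolutely in $L^p(\mu\otimes\nu)$. Let $f:=\lim_nf_n$.

For fixed $y$, the words $s$ with $|s|\le n$ and $\psi_s(y)>0$, if there are any, are the initial segments of a single word $s_*$. Moreover, $\psi_s(y)=1$ for all proper initial segments $s$ of $s_*$. Hence $(f_n^y,F_n^y)$ is zero or a convex combination of $z_{s_*}$ and $z_{s_*^-}$. This shows $|D_Xf_n|\le F_n$, and (S1) gives $|D_Yf_n|\le H$. By Lemma~\ref{lem:slices}, $f\in J$, and we may take $K_n:=F_n+H$.

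For a.e.\ $y$, $f_n^y\to f^y$ in $L^p(\mu)$. If, in addition, $\psi(y)\in I_\beta$, then $f_n^y=g_{\beta|n}$ and thus $f^y=g_\beta$. Given a sequence $(h_j)\subset V$, only countably many $\beta$ satisfy $\inf_j[g_\beta-h_j]<\eps/2$, and the union of the corresponding sets $I_\beta$ is $\lambda$-null. Therefore $\omega_X(f)\ge\frac\eps2(\frac\alpha2)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(1) implies (2): If $\nu$ is purely atomic, it has countably many atoms, and $y\mapsto f^y$ is a.e.\ constant on each of them. The same applies to $\mu$. Under (1), every $f\in J$ thus has separable slices, and Theorem~\ref{thm:dist} applies.

(2) implies (1): If (1) fails, Lemma~\ref{lem:cantor}, possibly with the factors interchanged, gives $f\in J$ with $\omega(f)>0$. By Theorem~\ref{thm:dist}, $f$ is not in the closure of $V\otimes W$.
\end{proof}

\section{Proofs of Section~\ref{sec:applications}}\label{app:C}

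\begin{proof}[Proof of Corollary~\ref{cor:metric}]
The assertions about (1) and (2) follow from Theorem~\ref{thm:dichotomy} and Example~\ref{ex:lattices}(1). Let $p>1$.

(2) implies (3): Given $f\in W^{1,p}(X\times Y)$, choose $u_n$ in the tensor product with $u_n\to f$ in $J$. By the equality in \eqref{eq:ERS}, $(u_n)$ is a Cauchy sequence in $W^{1,p}(X\times Y)$. Its limit there must be $f$.

(1) implies (4): We already know that (1) implies (3). By \eqref{eq:cross} and \eqref{eq:ERS}, products of elements of two countable dense sets then span a dense subspace.

(4) implies (1): For $0\ne h\in W^{1,p}(Y)$, the map $g\mapsto g\otimes h$ embeds $W^{1,p}(X)$ isomorphically in $W^{1,p}(X\times Y)$, again by \eqref{eq:cross} and \eqref{eq:ERS}. The other factor is treated alike.

(3) implies (1) if neither measure is purely atomic: Suppose, say, that $W^{1,p}(X)$ is not separable. Take $f$, $f_n$, and $K_n$ from Lemma~\ref{lem:cantor}. By \eqref{eq:ERS}, $|Df_n|\le K_n$. Hence (S2) on $X\times Y$ gives $f\in W^{1,p}(X\times Y)$. Convergence in this space implies convergence in $J$. As $\omega(f)>0$, (3) fails.
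\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
(1) By the classical slicing theorem for $W^{1,1}_{\rm loc}$, each $f\in W^{1,p}(\Omega_1\times\Omega_2,w_1\otimes w_2)$ lies in $J$, with $|D_Xf|=|\nabla_xf|$ and $|D_Yf|=|\nabla_yf|$. Hence the Sobolev norm is equivalent to $\|\cdot\|_J$ on this space, which contains the tensor product. Both factors are separable, so Theorem~\ref{thm:dichotomy} applies.

(2) Sufficiency follows from (1) and \eqref{eq:cross}. For necessity, choose $\zeta\in C_c^\infty(\Omega_2)$ with $\int\zeta^2\dd y=1$, and set $Tf:=\int f(\cdot,y)\zeta(y)\dd y$. Since $\zeta w_2^{-1/p}\in L^{p'}(\Omega_2)$, H\"older's inequality shows that $T$ is bounded from the Sobolev space of the product to $W^{1,p}(\Omega_1,w_1)$. It is onto, because $T(g\otimes\zeta)=g$, and it maps $C_c^\infty(\R^{d_1+d_2})$ to $C_c^\infty(\R^{d_1})$. Thus $(\Omega_1,w_1)$ is regular, and so is $(\Omega_2,w_2)$ by symmetry.
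\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
For $N\in\N$, write $Q=Q_N\times Q^N$, where $Q_N$ is the box formed by the first $N$ coordinates. Let $E_N$ denote integration over $Q^N$.

(1) Let $g$ be a Newtonian function on $(Q,d_\infty)$ with an upper gradient $G\in L^p(\mu)$. For each $v\in\{-1,0,1\}^N\setminus\{0\}$, $G$ is integrable on a.e.\ segment in direction $v$. On such a segment, $g$ is absolutely continuous with $|\partial_vg|\le G$. Hence almost all $Q_N$-slices of $g$ are classical Sobolev functions, and
\[
 \sum_{n\le N}|\partial_ng|=\max_{v\in\{-1,1\}^N}\partial_vg\le G\quad\text{a.e.}
\]
Since $|Dg|$ is an $L^p$-limit of upper gradients, $\Sigma:=\sum_n|\partial_ng|\le|Dg|$.

Conversely, $E_Ng$ is a classical Sobolev function on $Q_N$ with $\sum_{n\le N}|\partial_nE_Ng|\le E_N\Sigma$. It can be approximated in the classical Sobolev norm by functions $\varphi$ which are smooth up to the boundary. For these, $\sum_{n\le N}|\partial_n\varphi|$ is an upper gradient on $(Q,d_\infty)$. Thus (S2) gives $|DE_Ng|\le E_N\Sigma$. By martingale convergence and (S2) again, $|Dg|\le\Sigma$.

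We have shown that $g\mapsto(g,(\partial_ng)_n)$ is an isometry into the separable space $L^p(\mu)\times L^p(\mu;\ell^1)$. For $a\in\ell^1$, the Lipschitz function $g_a(x)=\sum_na_nx_n$ satisfies $|Dg_a|=\|a\|_1$ and $\|g_a\|_p\le\|a\|_1$. These functions form a copy of $\ell^1$.

(2) For $a\in\ell^\infty$, $g_a$ is $\|a\|_\infty$-Lipschitz with respect to $d_1$. Segments in a coordinate direction have unit speed for $d_1$, so the first argument in (1) gives $|Dg_a|\ge|\partial_ng_a|=|a_n|$ for all $n$.
\end{proof}

\end{document}
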